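\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Br}{\mathrm{Br}}

\title[Sharp decay in the Stein--Wainger inequality]{Sharp decay in the Stein--Wainger maximal inequality using tangency estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stein and Wainger proved that the maximal average in $\R^n$ modulated by polynomials of degree at most $d$, with no linear term and of size at least $r$, decays like some power of $r$. We find the optimal power on $L^p$ for all $n\geq1$, $d\geq3$ and $1<p<\infty$. It equals $\min\{\frac1{dp'},\frac1{(d-1)p}\}$. As a consequence, we obtain an almost everywhere van der Corput lemma for arbitrary bounded amplitudes, with the optimal exponent $\frac1{2d-1}$. The proof combines induction on scales with a bound for the number of maximal-order tangencies among polynomials.
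\end{abstract}

\maketitle

This paper concerns the rate of decay of maximally modulated averages. Fix $n\geq1$ and $d\geq2$. Let $\cP_n$ be the space of real polynomials $P(t)=\sum_{1\leq|\alpha|\leq d}c_\alpha t^\alpha$ on $\R^n$, with the norm $\|P\|=\sum|c_\alpha|$, and let $\cP_n^0$ be the subspace where $\nabla P(0)=0$. Given a nonzero $\Phi\in C^1(\R^n)$ supported in the unit ball, define for $r\geq1$
\begin{equation}
\cM_rf(x):=\sup_{a>0}\ \sup_{P\in\cP_n^0,\ \|P\|\geq r}\Big|\int f(x-at)e^{iP(t)}\Phi(t)\,dt\Big|.
\end{equation}

The following inequality is due to Stein and Wainger \cite{SW}.

\begin{theorem}\label{SW-thm}
There is a $\delta>0$ such that $\|\cM_rf\|_2\leq Cr^{-\delta}\|f\|_2$ for all $r\geq1$.
\end{theorem}

By interpolation, $\cM_r$ has power decay on $L^p$ for every $1<p<\infty$. To our knowledge, the best power has not been determined. We determine it for every $d\geq3$. Put
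\begin{equation}
\delta(p):=\min\Big\{\frac1{dp'},\ \frac1{(d-1)p}\Big\},\qquad p_d:=2+\frac1{d-1}.
\end{equation}
The two expressions agree at $p=p_d$, where $\delta(p)$ attains its maximum $\frac1{2d-1}$.

\begin{theorem}\label{main}
Let $n\geq1$, $d\geq3$ and $1<p<\infty$. Then for all $r\geq1$ and $\e>0$,
\begin{equation}\label{main-esti}
c\,r^{-\delta(p)}\leq\|\cM_r\|_{L^p\to L^p}\leq C_\e r^{-\delta(p)+\e}.
\end{equation}
If $p\leq2$ or $p>p_d$, the upper bound holds with $\e=0$.
\end{theorem}

\noindent A pointwise consequence is given in Corollary \ref{ae-cor}. The case $d=2$ is discussed in Section \ref{quadratic}.

\medskip

\subsection{Overview}

Theorem \ref{SW-thm} is the main step in the proof in \cite{SW} that Calder\'on--Zygmund operators, maximally modulated by phases in $\cP_n^0$, are bounded. The theorem with linear terms allowed is due to Lie \cite{Lie} and Zorin-Kranich \cite{ZK}, and needs time-frequency analysis. The work of Stein and Wainger has also been extended to Radon transforms \cite{PY}, to variation norms \cite{GRY}, and to the integer lattice \cite{Krause}. For the boundedness of the singular integral, any positive $\delta$ is enough.

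The proof in \cite{SW} is a $TT^*$ argument. With Schur's test added to it, that argument gives the optimal exponent $\frac1{2d}$ on $L^2$ (Proposition \ref{L2-prop}). When $n=1$ and $d=2$, this is the exponent $\frac14$ of the Schr\"odinger maximal function \cite{Carleson,DK}. However, $\delta(p)$ is larger than $\frac1{2d}$ when $2<p<\frac{2d}{d-1}$. This is the range in which $TT^*$ alone does not suffice, and it contains the critical exponent $p_d$.

\smallskip

We treat the problem as a Fourier extension problem for a fractal measure. Write
\begin{equation}
s:=\frac1{d-1},\qquad\text{so that}\qquad p_d=2+s=1+ds.
\end{equation}

\begin{definition}
A finite Borel measure $\nu$ on $\cP_n$ is {\bf $s$-dimensional} if $\nu(B)\leq\rho^s$ for every ball $B\subset\cP_n$ of radius $\rho\geq1$.
\end{definition}

For $f$ supported in $[0,1]^n$ and $Q\in\cP_n$, let
\begin{equation}
Ef(Q):=\int e^{iQ(u)}f(u)\,du,\qquad E^*f(Q):=\sup_{\|b\|_{C^1(\R^n)}\leq1}|E(bf)(Q)|.
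\end{equation}
At a single scale, linearizing $\cM_r$ assigns to each point $x$ a large polynomial $Q_x$ with a critical point at $x$. The gradient of a fixed polynomial cannot be small on a large set. Hence the distribution of $Q_x$ is a multiple of an $s$-dimensional measure. This is the only property of $x\mapsto Q_x$ that we use, and the estimate we need is the following.

\begin{theorem}\label{weighted}
Let $n\geq1$, $d\geq3$ and $q>p_d$. Then for every $s$-dimensional measure $\nu$ on $\cP_n$,
\begin{equation}
\|E^*f\|_{L^q(\nu)}\leq C_q\|f\|_{p_d}.
\end{equation}
\end{theorem}

When $n=1$, $E$ is the extension operator of the moment curve in $\R^d$. The closest earlier work that we know is by Ham and Lee \cite{HL}. They proved $L^p\to L^q(\nu)$ extension estimates for curves and measures of any dimension, under conditions that include $q\geq2d$. Here $q$ has to be close to $2$, and $n$ is arbitrary.

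\medskip

\subsection{The oscillatory part}

Let $n=1$, and let $\mu\geq1$ be the $\nu$-measure of $X=\{|Ef|>\alpha\}$. The $TT^*$ kernel of $E$ is $\int_0^1e^{i(Q-\tilde Q)}$, which is $O(\|Q-\tilde Q\|^{-1/d})$. Schur's test on $X$ gives
\begin{equation}\label{naive}
\alpha^2\mu\lesssim\mu^{\frac1d}\|f\|_2^2.
\end{equation}
This is a weak $L^{2d/(d-1)}$ estimate. To reach $L^{p_d}$, we would have to replace $\frac1d$ by $\frac1{2d-1}$ in \eqref{naive}. That is false for functions supported on a short interval.

On the other hand, the $L^{p_d}\to L^{p_d}(\nu)$ estimate is invariant when a short interval is rescaled to $[0,1]$. We can therefore use the broad-narrow method of Bourgain and Guth \cite{BG,Guth}, in the form found in \cite{Wu}. If a few short intervals account for $Ef(Q)$, we apply induction. Otherwise many intervals contribute to $Ef(Q)$, and we may discard a few of them, chosen depending on $Q$, before applying Schur's test.

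\medskip

\subsection{The incidence part}

The kernel is much larger than $\|Q-\tilde Q\|^{-s}$ only if $Q'-\tilde Q'$ is close to $c(u-u_0)^{d-1}$ for some $c$ and $u_0$. In that case the graphs of $Q'$ and $\tilde Q'$ are nearly tangent at $u_0$ to the highest possible order. This leads to an incidence problem.

\begin{problem}\label{tangency-problem}
\rm
Let $\nu$ be $s$-dimensional, and let $Q$ be a $\nu$-typical polynomial. Discard the few intervals on which $Q$ has the most tangencies. How large can the measure of the polynomials tangent to $Q$ on a remaining interval be?
\end{problem}

When $d\geq3$, tangency to three given polynomials at three separated points determines $Q$, up to a small error and a few choices. For $d=3$ this is a version of Marstrand's three circle lemma \cite{Marstrand}, and we use it to count tangencies as Kolasa and Wolff \cite{KW} did for circles. The outcome is that $\frac1d$ in \eqref{naive} improves to $\frac1{3d}$ for the broad part of $Ef$. Since $\frac1{3d}<\frac1{2d-1}$, this is enough. The idea of removing heavy pieces before an $L^2$ estimate also appears in \cite{GIOW}.

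For $n\geq2$, we restrict the polynomials to random lines. Kaufman's energy argument \cite{Kaufman} shows that the restriction essentially preserves the dimension of $\nu$, so no further incidence estimate is needed.

\medskip

\subsection{An almost everywhere van der Corput lemma}

An oscillatory integral whose amplitude is merely bounded has no decay that is uniform in the phase, since the amplitude can cancel the oscillation. Decay returns if the phase is required to have a critical point at a typical location.

\begin{corollary}\label{ae-cor}
Let $d\geq3$, $1<p\leq\infty$ and $f\in L^p_{\rm loc}(\R^n)$. Let $\gamma<\min\{\frac1{dp'},\frac1{2d-1}\}$. Then for almost every $x$,
\begin{equation}\label{ae-esti}
\sup_{P\in\cP_n^0,\ \|P\|\geq1}\|P\|^\gamma\Big|\int f(x-t)e^{iP(t)}\Phi(t)\,dt\Big|<\infty.
\end{equation}
Conversely, there are a bounded, compactly supported $f$ and a set of positive measure on which \eqref{ae-esti} fails for every $\gamma>\frac1{2d-1}$.
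\end{corollary}

\medskip

\subsection{Quadratic phases}\label{quadratic}

When $d=2$, our proofs give the lower bound in \eqref{main-esti} for all $p$, and the matching upper bound for $p\leq2$. We do not settle the case $d=2$, $p>2$. Any two crossing lines are ``tangent'' in the sense of Problem \ref{tangency-problem}, so our incidence argument gives nothing. The analogue of Theorem \ref{weighted} is then an estimate for one-dimensional measures in the plane with critical exponent $3$, closely related to a conjecture of Lee, Rogers and Seeger \cite{LRS}. Wu \cite{Wu} reached the exponent $18/5$ in that problem; see also \cite{CGLW}.

\medskip

\subsection{Organization and notation}

Section \ref{sec-prelim} collects facts about oscillatory integrals and describes the phases for which they are large. Section \ref{sec-tangency} answers Problem \ref{tangency-problem}. Theorem \ref{weighted} is proved in Section \ref{sec-weighted}, and the upper bounds for $\cM_r$ in Section \ref{sec-maximal}. The examples are in Section \ref{sec-examples}.

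\bigskip

\noindent{\bf Notation:} We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. Constants may depend on $n$, $d$, $\Phi$ and the fixed exponents, including $\e$. In an identity between polynomials, $O(A)$ is a polynomial whose coefficients are all $\lesssim A$ in modulus. After a change of variables in a phase we drop its constant term, which does not change the modulus of the integral. The Hardy--Littlewood maximal operator is denoted by $M$. We assume $d\geq3$ unless stated otherwise, and write $k=d-1=1/s$.

\bigskip

\section{Preliminaries on oscillatory integrals}\label{sec-prelim}

We use three standard facts. For the first two, see \cite[Section 2]{SW} and \cite{CW}. For the third, see \cite[Chapter VIII]{Stein}.

\begin{lemma}\label{standard}
\leavevmode
\begin{enumerate}
\item If $\Omega$ is a convex subset of the unit ball and $Q\in\cP_n$, then
\[
\Big|\int_\Omega e^{iQ}\Psi\Big|\lesssim\|Q\|^{-1/d}\|\Psi\|_{C^1(B(0,1))}.
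\]
\item Let $B\subset\R^n$ be a fixed bounded set. If $G$ is a polynomial of degree at most $j$, and the moduli of its coefficients (including the constant term) sum to $1$, then $|\{x\in B:|G(x)|\leq\eta\}|\lesssim\eta^{1/j}$.
\item Let $n=1$ and $1\leq i\leq d$. If $|Q^{(i)}|\geq\lambda^i$ on an interval $J$ on which $Q'$ is monotone, then $|\int_Je^{iQ}|\lesssim\lambda^{-1}$.
\end{enumerate}
\end{lemma}

Applying item (2) to a component of $\nabla Q$, we get for $\rho>0$ and $0<\sigma<s$
\begin{equation}\label{gradient}
|\{x\in B:|\nabla Q(x)|\leq\rho\}|\lesssim(\rho/\|Q\|)^s,\qquad\int_B|\nabla Q|^{-\sigma}\lesssim\|Q\|^{-\sigma}.
\end{equation}
These facts also hold for $d=2$.

\smallskip

For the rest of this section, $n=1$. For an interval $\tau\subset[0,1]$, write $I_\tau(Q)=\int_\tau e^{iQ}$.

\begin{definition}
Let $C_1$ be a large constant. For $\rho\geq1$ and $\rho^{-1/d}\leq w\leq1$, the {\bf tangency set} is
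\begin{equation}
\Gamma_\tau(\rho,w):=\{Q\in\cP_1:\ \rho\leq\|Q\|<2\rho,\ |I_\tau(Q)|>C_1(w\rho)^{-s}\}.
\end{equation}
\end{definition}

\begin{lemma}\label{structure}
If $C_1$ is large enough, there is a constant $w_0>0$ with the following property. If $\rho^{-1/d}\leq w\leq w_0$ and $Q\in\Gamma_\tau(\rho,w)$, then
\begin{equation}
Q'(u)=c(u-u_0)^k+O(w^2\rho)
\end{equation}
for some real $c$ and $u_0$ with $|c|\sim\rho$ and ${\rm dist}(u_0,\tau)\lesssim w$.
\end{lemma}

\begin{proof}
Let $\lambda=(w\rho)^{1/k}$. Since $(\lambda w)^k=w^d\rho\geq1$, we have $\lambda\geq w^{-1}\geq1$.

We claim that some $v\in\tau$ satisfies $|Q^{(i)}(v)|\leq\lambda^i$ for all $1\leq i\leq k$. Suppose not. The isolated solutions of the equations $Q^{(i)}=\pm\lambda^i$ and $Q''=0$ cut $\tau$ into $O(1)$ intervals. On each of them $Q'$ is monotone, and $|Q^{(i)}|\geq\lambda^i$ throughout for some $i$. Lemma \ref{standard}(3) gives $|I_\tau(Q)|\lesssim\lambda^{-1}=(w\rho)^{-s}$, which is impossible when $C_1$ is large.

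For $i\leq k-1$ we have $\lambda^i\leq\lambda^{k-1}=w\rho/\lambda\leq w^2\rho$. Taylor's formula at $v$ therefore gives
\[
Q'(u)=c(u-v)^k+b(u-v)^{k-1}+O(w^2\rho),\qquad|b|\leq w\rho.
\]
As $\|Q\|\sim\rho$ and $w_0$ is small, $|c|\sim\rho$. Take $u_0=v-b/(kc)$. Then $|u_0-v|\lesssim w$, and $c(u-u_0)^k=c(u-v)^k+b(u-v)^{k-1}+O(w^2\rho)$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $w_*\leq1$ be dyadic, and let $1\leq\rho\leq\|Q\|<2\rho$. Then
\begin{equation}
|I_\tau(Q)|\lesssim(w_*\rho)^{-s}+\sum_{\substack{\rho^{-1/d}\leq w\leq w_*\\ w\ {\rm dyadic}}}(w\rho)^{-s}\,\Id_{\Gamma_\tau(\rho,w)}(Q).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{standard}(1),
\begin{equation}\label{small-w}
|I_\tau(Q)|\lesssim\rho^{-1/d}\lesssim(w\rho)^{-s}\qquad\text{whenever }w\leq2\rho^{-1/d}.
\end{equation}
This settles the case $w_*<\rho^{-1/d}$. If $w_*\geq\rho^{-1/d}$ and $Q\notin\Gamma_\tau(\rho,w_*)$, the first term again suffices. Otherwise, let $w$ be the smallest index in the sum with $Q\in\Gamma_\tau(\rho,w)$. Either \eqref{small-w} applies, or $Q\notin\Gamma_\tau(\rho,w/2)$. In both cases $|I_\tau(Q)|\lesssim(w\rho)^{-s}$.
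\end{proof}

\bigskip

\section{A tangency inequality for polynomials in one variable}\label{sec-tangency}

For an integer $K\geq2$, let $\cT_K$ be the partition of $[0,1]$ into $K$ equal intervals. This section proves the following answer to Problem \ref{tangency-problem}.

\begin{proposition}\label{tangency-prop}
Let $m\geq10$ and $L=\log m$. Let $\nu$ be an $s$-dimensional measure on $\cP_1$ with total mass $\mu\in[1,m]$. Then there are Borel sets $X'$ and $\{X_\tau\}_{\tau\in\cT_K}$ with the following properties, where $C_2$ depends only on $d$.
\begin{enumerate}
\item $\nu(X')\geq\mu/2$.
\item Each $Q\in X'$ belongs to all but at most $C_2L^2$ of the sets $X_\tau$.
\item For all $\tau$ and all $Q\in X_\tau$,
\begin{equation}\label{row-sum}
\int|I_\tau(Q-\tilde Q)|\,d\nu(\tilde Q)\lesssim K^{d+1}L^3\mu^{\frac1{3d}}.
\end{equation}
\end{enumerate}
\end{proposition}

The geometric input is the next lemma, which requires $k\geq2$. Call three intervals of $\cT_K$ {\bf separated} if their mutual distances are at least $1/K$.

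\begin{lemma}\label{three}
There is a constant $c_0\in(0,w_0]$ such that the following holds. Let $\tau_1,\tau_2,\tau_3\in\cT_K$ be separated, let $\rho^{-1/d}\leq w\leq c_0/K$, and let $\nu$ be $s$-dimensional. Then for all $Q_1,Q_2,Q_3\in\cP_1$, the set
\[
Z=\{Q\in\cP_1:\ Q-Q_i\in\Gamma_{\tau_i}(\rho,w)\text{ for }i=1,2,3\}
\]
satisfies $\nu(Z)\lesssim K^{2d+1}(w^2\rho)^s$.
\end{lemma}

\begin{proof}
Let $Q,\tilde Q\in Z$, and put $D=\tilde Q'-Q'$. Apply Lemma \ref{structure} to $Q-Q_i$ and $\tilde Q-Q_i$, and subtract. For $i=1,2,3$ we get
\begin{equation}\label{difference}
D(u)=\tilde c_i(u-\tilde u_i)^k-c_i(u-u_i)^k+O(w^2\rho),
\end{equation}
where $|c_i|\sim|\tilde c_i|\sim\rho$. If $c_0$ is small, $u_i$ and $\tilde u_i$ lie within $1/(4K)$ of $\tau_i$. In particular, the points $u_1,u_2,u_3$ are $1/(2K)$-separated.

The polynomial $h=D^{(k-2)}$ has degree at most two. Let $|h|$ be the sum of the moduli of its three coefficients, and set
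\[
\eta=w^2+|h|/\rho.
\]
The coefficients of $u^k$ and $u^{k-1}$ in $D$ are $O(|h|)$. Comparing these coefficients in \eqref{difference}, we find $|\tilde c_i-c_i|\lesssim\eta\rho$ and $|\tilde c_i\tilde u_i-c_iu_i|\lesssim\eta\rho$. Hence $|\tilde u_i-u_i|\lesssim\eta$, and \eqref{difference} gives
\begin{equation}\label{close}
\|\tilde Q-Q\|\lesssim\eta\rho.
\end{equation}
Now differentiate \eqref{difference} $k-2$ times and evaluate at $u_i$. This gives
\[
|h(u_i)|\lesssim\rho|\tilde u_i-u_i|^2+w^2\rho\lesssim(\eta^2+w^2)\rho.
\]
By Lagrange interpolation, $|h|\lesssim K^2\max_i|h(u_i)|$. Therefore
\begin{equation}\label{bootstrap}
\eta\leq CK^2(\eta^2+w^2).
\end{equation}

Suppose that $\|\tilde Q-Q\|\leq c_0K^{-2}\rho$. Then $\eta\lesssim c_0K^{-2}$, so $CK^2\eta\leq1/2$ when $c_0$ is small. By \eqref{bootstrap} and \eqref{close}, we conclude that $\|\tilde Q-Q\|\lesssim K^2w^2\rho$.

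The set $Z$ lies in a ball of radius $2\rho$ in the $d$-dimensional space $\cP_1$. Cover this ball by $O(K^{2d})$ sets of diameter $c_0K^{-2}\rho$. We have shown that the part of $Z$ in each of them lies in a ball of radius $O(K^2w^2\rho)$. Since $w^2\rho\geq1$ and $2s\leq1$,
\[
\nu(Z)\lesssim K^{2d}(K^2w^2\rho)^s\leq K^{2d+1}(w^2\rho)^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangency-prop}]
Let $w_*$ be the largest dyadic number not exceeding $c_0/K$. Call a pair $(\rho,w)$ of dyadic numbers admissible if $1\leq\rho\leq m^d$ and $\rho^{-1/d}\leq w\leq w_*$. There are $O(L^2)$ admissible pairs. Write $\mu_\rho=\min\{\mu,\rho^s\}$.

\medskip

\noindent{\bf Step 1: Counting triples of tangencies.}

Fix an admissible pair, and let
\[
H_\tau(Q)=\nu\{\tilde Q:Q-\tilde Q\in\Gamma_\tau(\rho,w)\}.
\]
Let $\tau_1,\tau_2,\tau_3$ be separated. By Fubini's theorem, $\int H_{\tau_1}H_{\tau_2}H_{\tau_3}\,d\nu$ is the integral over $(Q_1,Q_2,Q_3)$ of $\nu(Z)$, with $Z$ as in Lemma \ref{three}. The set $Z$ is empty unless $Q_2$ and $Q_3$ are within $4\rho$ of $Q_1$, and such triples have measure $\lesssim\mu\mu_\rho^2$. There are at most $K^3$ triples of intervals, so
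\begin{equation}\label{triple-count}
\sum_{\tau_1,\tau_2,\tau_3\text{ separated}}\int H_{\tau_1}H_{\tau_2}H_{\tau_3}\,d\nu\lesssim K^{2d+4}\mu\,\mu_\rho^2(w^2\rho)^s.
\end{equation}

\medskip

\noindent{\bf Step 2: Removing the heavy intervals.}

We say that $\tau$ is $(\rho,w)$-heavy at $Q$ if
\begin{equation}
H_\tau(Q)>\Theta(\rho,w):=C_3K^{d+1}L\big(\mu_\rho^2(w^2\rho)^s\big)^{1/3}.
\end{equation}
Any five intervals of $\cT_K$ contain a separated triple. By \eqref{triple-count} and Markov's inequality, the set of $Q$ with five or more $(\rho,w)$-heavy intervals has measure $\lesssim C_3^{-3}L^{-3}\mu$.

Let $X'$ be the set of $Q$ that have at most four $(\rho,w)$-heavy intervals for every admissible pair. If $C_3$ is large, then $\nu(X')\geq\mu/2$. Let $X_\tau$ be the set of $Q$ at which $\tau$ is not heavy for any admissible pair. Items (1) and (2) follow.

\medskip

\noindent{\bf Step 3: The contribution of a light interval.}

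Let $Q\in X_\tau$. The region $\|Q-\tilde Q\|<1$ contributes at most $1$ to \eqref{row-sum}. In the region $\|Q-\tilde Q\|>m^d$ the integrand is $O(1/m)$, so this region contributes $O(1)$. Apply Lemma \ref{pointwise} on the remaining dyadic shells to get
\[
\int|I_\tau(Q-\tilde Q)|\,d\nu(\tilde Q)\lesssim w_*^{-s}L+\sum_{(\rho,w)\text{ admissible}}(w\rho)^{-s}\Theta(\rho,w).
\]
The first term is $O(KL)$. Since $w\geq\rho^{-1/d}$ and $\rho^s\geq\mu_\rho$,
\[
(w\rho)^{-s}\big(\mu_\rho^2(w^2\rho)^s\big)^{\frac13}=\mu_\rho^{\frac23}w^{-\frac s3}\rho^{-\frac{2s}3}\leq\mu_\rho^{\frac23}(\rho^s)^{\frac1{3d}-\frac23}\leq\mu^{\frac1{3d}}.
\]
Summing over the $O(L^2)$ admissible pairs gives \eqref{row-sum}.
\end{proof}

\bigskip

\section{The weighted extension estimate}\label{sec-weighted}

In this section $p=p_d$. Let $A(m)$ be the least constant such that
\begin{equation}
\|Ef\|_{L^p(\nu)}\leq A(m)\|f\|_p
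\end{equation}
for all $f$ supported in $[0,1]$ and all $s$-dimensional measures $\nu$ on $\cP_1$ of mass at most $m$. Clearly $A(m)\leq m^{1/p}$. We will deduce Theorem \ref{weighted} from the following bound.

\begin{proposition}\label{A-prop}
For every $\e>0$, we have $A(m)\lesssim m^\e$ for all $m\geq1$.
\end{proposition}

Let $m\geq10$, $L=\log m$ and $N=\lceil C_2L^2\rceil$, and let $\nu$ be $s$-dimensional with mass at most $m$. For $\tau\in\cT_K$, put $f_\tau=f\Id_\tau$. Let $\Br f(Q)$ be the $(N+1)$-th largest of the numbers $|Ef_\tau(Q)|$, or zero if $K\leq N$. Then
\begin{equation}\label{broad-narrow}
|Ef|\leq N\max_\tau|Ef_\tau|+K\,\Br f.
\end{equation}

\medskip

\subsection{The narrow scenario}

For $\tau=[v,v+K^{-1}]$, define $\Lambda_\tau Q(u)=Q(v+u/K)$ and $g_\tau(u)=f_\tau(v+u/K)$. The linear map $\Lambda_\tau$ is invertible on $\cP_1$, and $\|\Lambda_\tau^{-1}\|\leq C_4K^d$ for a constant $C_4\geq1$. Hence
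\[
\nu_\tau:=(C_4K^d)^{-s}(\Lambda_\tau)_*\nu
\]
is $s$-dimensional. Its mass is at most $m/K$, because $ds>1$. We have $|Ef_\tau(Q)|=K^{-1}|Eg_\tau(\Lambda_\tau Q)|$ and $\|g_\tau\|_p^p=K\|f_\tau\|_p^p$. Thus
\[
\|Ef_\tau\|_{L^p(\nu)}^p\lesssim K^{-p+ds+1}A(m/K)^p\|f_\tau\|_p^p.
\]
The power of $K$ is zero. Summing over $\tau$, we obtain
\begin{equation}\label{narrow}
\big\|\max_\tau|Ef_\tau|\big\|_{L^p(\nu)}\lesssim A(m/K)\|f\|_p.
\end{equation}

\medskip

\subsection{The broad scenario}

Normalize $\|f\|_2=1$, so that $\Br f\leq1$. For $0<\alpha\leq1$, let $X=\{\Br f>\alpha\}$ and $\mu=\nu(X)$. We claim that
\begin{equation}\label{weak}
\alpha^2\mu^{2/p}\lesssim K^{d+1}L^3.
\end{equation}
This is clear if $\mu<1$. Otherwise, apply Proposition \ref{tangency-prop} to $\nu|_X$. We may take the resulting sets $X'$ and $X_\tau$ inside $X$.

The $TT^*$ kernel of $E:L^2(\tau)\to L^2(X_\tau,\nu)$ is $I_\tau(Q-\tilde Q)$, whose modulus is symmetric in $Q$ and $\tilde Q$. By \eqref{row-sum} and Schur's test,
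\[
\int_{X_\tau}|Ef_\tau|^2d\nu\lesssim K^{d+1}L^3\mu^{\frac1{3d}}\|f_\tau\|_2^2.
\]
If $Q\in X'$, then $|Ef_\tau(Q)|>\alpha$ for at least $N+1$ intervals $\tau$, and $Q\in X_\tau$ for at least one of them. Consequently,
\[
\alpha^2\mu/2\leq\sum_\tau\int_{X_\tau}|Ef_\tau|^2d\nu\lesssim K^{d+1}L^3\mu^{\frac1{3d}}.
\]
Since $\mu\geq1$ and $\frac2p=1-\frac1{2d-1}\leq1-\frac1{3d}$, this proves \eqref{weak}.

The set $\{\Br f\leq m^{-1/p}\}$ contributes at most $1$ to $\int(\Br f)^pd\nu$. Summing \eqref{weak} over the remaining $O(L)$ dyadic levels, and dropping the normalization, we get
\begin{equation}\label{broad}
\|\Br f\|_{L^p(\nu)}\lesssim K^dL^2\|f\|_2\leq K^dL^2\|f\|_p.
\end{equation}

\begin{proof}[Proof of Proposition \ref{A-prop}]
By \eqref{broad-narrow}, \eqref{narrow} and \eqref{broad},
\[
A(m)\lesssim L^2A(m/K)+K^{d+1}L^2.
\]
Let $0<\e<1$ and take $K=\lceil m^{\e/(2d+2)}\rceil$. Given $m_1\geq1$, the quantity $B=\sup_{1\leq m\leq m_1}m^{-\e}A(m)$ is finite. There is an $m_0=m_0(\e)$ such that for $m_0\leq m\leq m_1$,
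\[
m^{-\e}A(m)\leq CL^2K^{-\e}B+CL^2m^{-\e/2}\leq B/2+1.
\]
For $m\leq m_0$ we have $A(m)\leq m_0$. Hence $B\leq\max\{2,m_0\}$, independently of $m_1$.
\end{proof}

\medskip

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{weighted}]
We first show that if $\nu$ is an $s$-dimensional measure on $\cP_n$ of mass at most $m$, with $m\geq1$, then for every $\e>0$
\begin{equation}\label{with-loss}
\int(E^*f)^p\,d\nu\lesssim m^\e\|f\|_p^p.
\end{equation}

\medskip

\noindent{\bf Step 1: One variable.}

Writing $b(u)=b(0)+\int_0^ub'(\theta)\,d\theta$, we see that
\[
E^*f\leq|Ef|+\int_0^1|E(f\Id_{[\theta,1]})|\,d\theta.
\]
So \eqref{with-loss} for $n=1$ follows from Proposition \ref{A-prop} and Minkowski's inequality.

\medskip

\noindent{\bf Step 2: Restricting to a random line.}

Let $n\geq2$, and choose $\omega=(y,v)$ uniformly from $[-1,1]^{n-1}\times[0,1]^{n-1}$. Define the linear map $\pi_\omega:\cP_n\to\cP_1$ and the function $f_\omega$ by
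\[
\pi_\omega Q(t)=Q(t,y+tv),\qquad f_\omega(t)=f(t,y+tv).
\]
For each $v$, the map $(t,y)\mapsto(t,y+tv)$ preserves measure, and the image of $[0,1]\times[-1,1]^{n-1}$ contains $[0,1]^n$. Therefore
\begin{equation}\label{slicing}
E^*f(Q)\lesssim\EE_\omega E^*f_\omega(\pi_\omega Q),\qquad\EE_\omega\|f_\omega\|_p^p\lesssim\|f\|_p^p.
\end{equation}

Let $0<\e<1$ and $\sigma=(1-\e)s$. For every $t\in[0,1]$, we have $\|\pi_\omega Q\|\gtrsim|(1,v)\cdot\nabla Q(t,y+tv)|$. Averaging in $t$ and changing variables,
\[
\EE_\omega\|\pi_\omega Q\|^{-\sigma}\lesssim\int_{[-1,2]^n}\int_{[0,1]^{n-1}}|(1,v)\cdot\nabla Q(u)|^{-\sigma}dv\,du.
\]
The inner integral is $\lesssim|\nabla Q(u)|^{-\sigma}$ by Lemma \ref{standard}(2) with $j=1$. So \eqref{gradient} gives $\EE_\omega\|\pi_\omega Q\|^{-\sigma}\lesssim\|Q\|^{-\sigma}$. It follows that the potential
\[
U_\omega(Q):=1+\int\big(1+\|\pi_\omega(Q-\tilde Q)\|\big)^{-\sigma}d\nu(\tilde Q)
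\]
satisfies, for every $Q$,
\begin{equation}\label{potential}
\EE_\omega U_\omega(Q)\lesssim1+\int(1+\|Q-\tilde Q\|)^{-\sigma}d\nu(\tilde Q)\lesssim m^{1-\sigma/s}=m^\e.
\end{equation}
In the last step we used the dimension bound at distances up to $m^{1/s}$, and the mass bound beyond that.

Let $S\subset\cP_n$ be the preimage under $\pi_\omega$ of a ball of radius $\rho\geq1$. On $S$ we have $U_\omega\geq(3\rho)^{-\sigma}\nu(S)$, so $\int_SU_\omega^{-1}d\nu\leq3\rho^s$. Thus $\frac13(\pi_\omega)_*(U_\omega^{-1}\nu)$ is an $s$-dimensional measure on $\cP_1$ of mass at most $m$. By Step 1,
\begin{equation}\label{each-line}
\int\big(E^*f_\omega(\pi_\omega Q)\big)^pU_\omega(Q)^{-1}d\nu(Q)\lesssim m^\e\|f_\omega\|_p^p.
\end{equation}
By \eqref{slicing} and H\"older's inequality,
\[
\big(E^*f(Q)\big)^p\lesssim\EE_\omega\Big[\big(E^*f_\omega(\pi_\omega Q)\big)^pU_\omega(Q)^{-1}\Big]\cdot\Big(\EE_\omega U_\omega(Q)^{\frac1{p-1}}\Big)^{p-1}.
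\]
Since $p\geq2$, the last factor is $\lesssim m^\e$ by Jensen's inequality and \eqref{potential}. Integrate in $Q$, and use \eqref{each-line} and \eqref{slicing}. This proves \eqref{with-loss} with $2\e$ in place of $\e$.

\medskip

\noindent{\bf Step 3: Removing the loss.}

Normalize $\|f\|_p=1$, so that $E^*f\leq1$. For $0<\alpha\leq1$, let $\mu=\nu\{E^*f>\alpha\}$. Applying \eqref{with-loss} to the restriction of $\nu$ to this level set gives $\alpha^p\mu\lesssim\max\{1,\mu\}^\e$. Hence $\mu\lesssim\alpha^{-p/(1-\e)}$. Choose $\e$ with $p/(1-\e)<q$ and sum over dyadic $\alpha$.
\end{proof}

\bigskip

\section{The maximal estimates}\label{sec-maximal}

Let $\cK_r$ be the set of kernels $\kappa=e^{iP}\Psi$, where $P\in\cP_n^0$, $r\leq\|P\|\leq2^{d+1}r$, and $\Psi$ is supported in the unit ball with $\|\Psi\|_{C^1(\R^n)}\leq1$. For a kernel $\kappa$ and $j\in\Z$, write $\kappa_j=2^{jn}\kappa(2^j\,\cdot)$. Define
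\[
T_jf=\sup_{\kappa\in\cK_r}|\kappa_j*f|,\qquad\mathcal N_rf=\sup_{j\in\Z}T_jf.
\]
Writing $a=2^{-j}b$ with $1/2\leq b\leq1$, and absorbing $b$ into the kernel, we see that
\begin{equation}\label{dyadic-r}
\cM_rf\lesssim\sum_{l\geq0}\mathcal N_{2^lr}f.
\end{equation}
As $\delta(p)>0$, it suffices to prove the upper bounds of Theorem \ref{main} for $\mathcal N_r$.

The set $\cK_r$ is separable in the uniform norm. By monotone convergence we may restrict each supremum to a finite set, and then linearize it by a measurable choice of parameters.

\medskip

\subsection{The range \texorpdfstring{$p\leq2$}{p at most 2}}

The following is the argument of \cite{SW}, with Schur's test used for comparable scales.

\begin{proposition}\label{L2-prop}
Let $d\geq2$ and $1<p\leq2$. Then $\|\mathcal N_rf\|_p\lesssim r^{-\frac1{dp'}}\|f\|_p$.
\end{proposition}

\begin{proof}
Since $\mathcal N_rf\lesssim Mf$, by Marcinkiewicz interpolation it is enough to treat $p=2$. Linearize $\mathcal N_r$, and let $W(x,\tilde x)$ be the $TT^*$ kernel. Let $(j,P,\Psi)$ and $(\tilde\jmath,\tilde P,\tilde\Psi)$ be the parameters chosen at $x$ and $\tilde x$. With $h=2^{\tilde\jmath-j}$ and $v=2^{\tilde\jmath}(\tilde x-x)$,
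\[
W(x,\tilde x)=2^{\tilde\jmath n}\int e^{i(P(t)-\tilde P(v+ht))}\Psi(t)\overline{\tilde\Psi(v+ht)}\,dt.
\]
It vanishes unless $|v|\leq1+h$, and $|W|$ is symmetric. Let $C_5$ be a large constant.

Suppose $j-\tilde\jmath\geq C_5$. The coefficients of $\tilde P(v+ht)$ of degree at least two are $O(h^2r)$, so the phase has norm at least $r/2$. By Lemma \ref{standard}(1), $|W|\lesssim r^{-1/d}2^{\tilde\jmath n}\Id_{|v|\leq2}$. The contribution of this region to $\iint|W(x,\tilde x)g(x)g(\tilde x)|$ is therefore
\[
\lesssim r^{-1/d}\int|g|\,Mg\lesssim r^{-1/d}\|g\|_2^2.
\]
The region $\tilde\jmath-j\geq C_5$ is symmetric.

Suppose $|j-\tilde\jmath|<C_5$. Then $h\sim1$. Since $\nabla P(0)=0$, the linear part of the phase is $-h\nabla\tilde P(v)\cdot t$. Hence $|W|\lesssim2^{\tilde\jmath n}|\nabla\tilde P(v)|^{-1/d}\Id_{|v|\lesssim1}$. For fixed $\tilde x$, the integral of this bound in $x$ is $O(r^{-1/d})$ by \eqref{gradient}, because $1/d<s$. By symmetry and Schur's test, this region also contributes $O(r^{-1/d}\|g\|_2^2)$.
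\end{proof}

\medskip

\subsection{The range \texorpdfstring{$p>p_d$}{p above the critical exponent}: One scale}

\begin{proposition}\label{single-scale}
If $q>p_d$, then $\|T_0f\|_q\lesssim r^{-s/q}\|f\|_q$.
\end{proposition}

\begin{proof}
The operator $T_0$ commutes with translations, and its kernels are supported in the unit ball. Splitting $f$ over unit cubes, we may assume that $f$ is supported in $[0,1]^n$. Then $T_0f$ is supported in $B=[-1,2]^n$.

Let $e^{iP_x}\Psi_x$ be the kernel chosen at $x\in B$, and let $Q_x(u)=P_x(x-u)$, viewed in $\cP_n$. Then
\[
T_0f(x)\leq E^*f(Q_x),\qquad\|Q_x\|\sim r,\qquad\nabla Q_x(x)=0.
\]
Consider a ball of radius $\rho$ in $\cP_n$ that contains some $Q_{x_0}$. If $Q_x$ lies in this ball, then
\[
|\nabla Q_{x_0}(x)|=|\nabla(Q_{x_0}-Q_x)(x)|\lesssim\rho.
\]
By \eqref{gradient}, the set of such $x\in B$ has measure $\lesssim(\rho/r)^s$. So for a small constant $c$, the image $\nu$ of the measure $cr^s\Id_B\,dx$ under $x\mapsto Q_x$ is $s$-dimensional. Theorem \ref{weighted} now gives
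\[
\|T_0f\|_q^q\lesssim r^{-s}\int(E^*f)^qd\nu\lesssim r^{-s}\|f\|_q^q.\qedhere
\]
\end{proof}

\medskip

\subsection{The range \texorpdfstring{$p>p_d$}{p above the critical exponent}: All scales}

Let $\varphi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near the origin. Let $\psi=\varphi-\varphi_{-1}$ and $\Delta_jf=\psi_j*f$. A kernel in $\cK_r$ mostly acts on frequencies of size $r$, in the following sense.

\begin{lemma}\label{frequency}
For $\kappa\in\cK_r$ and $l\geq1$,
\begin{equation}
\|\kappa*\psi_l\|_1\lesssim\beta_l:=\min\{(2^l/r)^{s/3},\ r/2^l\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int\psi=0$ and $\|\nabla\kappa\|_1\lesssim r$, we have $\|\kappa*\psi_l\|_1\lesssim r/2^l$. This covers the case $2^l\geq r$.

Suppose $2^l<r$, and let $\theta=(2^l/r)^{1/3}$. Let $\chi$ be a smooth bump function equal to $1$ on the unit ball. Split $\Psi=\Psi_0+\Psi_1$, where $\Psi_0=\Psi\chi(\nabla P/(\theta r))$. By \eqref{gradient}, $\|\Psi_0\|_1\lesssim\theta^s$. For the other part, write
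\[
e^{iP}\Psi_1={\rm div}(e^{iP}V)-e^{iP}{\rm div}\,V,\qquad V=\frac{\Psi_1\nabla P}{i|\nabla P|^2}.
\]
On the support of $\Psi_1$ we have $|\nabla P|\geq\theta r$ and $|\nabla^2P|\lesssim r$. So $|V|\lesssim(\theta r)^{-1}$ and $|{\rm div}\,V|\lesssim(\theta^2r)^{-1}$. Moving the divergence onto $\psi_l$, we get $\|\kappa*\psi_l\|_1\lesssim\theta^s+2^l/(\theta^2r)\lesssim\theta^s$.
\end{proof}

\begin{proposition}\label{all-scales}
If $p_d<p<\infty$, then $\|\mathcal N_rf\|_p\lesssim r^{-s/p}\|f\|_p$.
\end{proposition}

\begin{proof}
For each $j$, write $f=\varphi_j*f+\sum_{l\geq1}\Delta_{j+l}f$. By Lemma \ref{standard}(1), we have $|\kappa*\varphi(x)|\lesssim r^{-1/d}(1+|x|)^{-n-1}$ for all $\kappa\in\cK_r$. Therefore
\begin{equation}\label{LP}
\mathcal N_rf\lesssim r^{-1/d}Mf+\sum_{l\geq1}\sup_jT_j\Delta_{j+l}f.
\end{equation}
The first term is acceptable, since $s/p<1/d$.

Fix $q\in(p_d,p)$. The operator $T_0\Delta_l$ has norm $O(r^{-s/q})$ on $L^q$ by Proposition \ref{single-scale}, and norm $O(\beta_l)$ on $L^\infty$ by Lemma \ref{frequency}. By interpolation and scaling,
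\[
\|T_j\Delta_{j+l}\|_{L^p\to L^p}\lesssim r^{-s/p}\beta_l^{1-q/p}.
\]
Let $\tilde\Delta_j$ be Littlewood--Paley operators with $\Delta_j\tilde\Delta_j=\Delta_j$. We have $\sum_j\|\tilde\Delta_jf\|_p^p\lesssim\|f\|_p^p$, by interpolation between $p=2$ and $p=\infty$. Hence
\[
\big\|\sup_jT_j\Delta_{j+l}f\big\|_p\leq\Big(\sum_j\|T_j\Delta_{j+l}\tilde\Delta_{j+l}f\|_p^p\Big)^{1/p}\lesssim r^{-s/p}\beta_l^{1-q/p}\|f\|_p.
\]
Finally, $\sum_l\beta_l^{1-q/p}\lesssim1$ uniformly in $r$, so the result follows from \eqref{LP}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
By \eqref{dyadic-r}, Propositions \ref{L2-prop} and \ref{all-scales} give the bound $r^{-\delta(p)}$ for $p\leq2$ and for $p>p_d$. For $2<p\leq p_d$, interpolate between $L^2$ and $L^q$ with $q>p_d$. The function $\delta$ is continuous, and it is affine in $1/p$ on $[2,p_d]$. So the resulting exponent tends to $\delta(p)$ as $q\downarrow p_d$.
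\end{proof}

\bigskip

\section{Examples and the pointwise estimate}\label{sec-examples}

\subsection{The lower bounds}

Here $d\geq2$. Choose a point $z=(z_1,\dots,z_n)$ with $\Phi(z)\neq0$ and $z_1\neq0$. After multiplying $\Phi$ by a constant, we can find $0<b\leq|z_1|/4$ such that ${\rm Re}\,\Phi\geq1$ on $z+[-2b,2b]^n$. Let $c\in(0,b]$ be a small constant. For $r^{-1/d}\leq w\leq1$, define
\begin{align*}
S_w&=-z+[-bw,bw]\times[-b,b]^{n-1},\\
G_{r,w}&=\{x\in[-b,b]^n:|x_1|\leq c(rw^d)^{-s}\},
\end{align*}
and let $f_{r,w}(u)=e^{-2iru_1^d}\,\Id_{S_w}(u)$.

\begin{lemma}\label{example}
For each $x\in G_{r,w}$, there is a $P\in\cP_n^0$ with $\|P\|\geq r$ and
\begin{equation}
\Big|\int f_{r,w}(x-t)e^{iP(t)}\Phi(t)\,dt\Big|\gtrsim w.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
Q(u)=2ru_1^d-\lambda(u_1+z_1)^d,\qquad\lambda=2r\Big(\frac{x_1}{x_1+z_1}\Big)^{d-1}.
\]
Then $\nabla Q(x)=0$ and $|\lambda|\leq r$. So $P(t)=Q(x-t)-Q(x)$ belongs to $\cP_n^0$, and its coefficient of $t_1^d$ has modulus at least $r$. The modulus of the integral is
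\[
\Big|\int_{S_w}e^{-i\lambda(u_1+z_1)^d}\Phi(x-u)\,du\Big|.
\]
For $u\in S_w$ we have ${\rm Re}\,\Phi(x-u)\geq1$, and the phase is $O(r|x_1|^{d-1}w^d)=O(c^{d-1})$. If $c$ is small, the real part of the integrand is at least $1/2$.
\end{proof}

Since $\|f_{r,w}\|_p\sim w^{1/p}$, the lemma shows that
\[
\|\cM_r\|_{L^p\to L^p}\gtrsim w^{1/p'}(rw^d)^{-s/p}.
\]
The choices $w=r^{-1/d}$ and $w=1$ give $r^{-1/(dp')}$ and $r^{-s/p}$. This completes the proof of Theorem \ref{main}.

\medskip

\subsection{Proof of Corollary \ref{ae-cor}}

The first assertion is local. So we may assume that $f$ has compact support and that $p\leq p_d$, in which case $\gamma<\delta(p)$. By Theorem \ref{main}, the function $\sum_{l\geq0}2^{l\gamma}\cM_{2^l}f$ belongs to $L^p$. It is therefore finite almost everywhere, which gives \eqref{ae-esti}.

For the second assertion, let $r_l=2^l$ and $w_l=r_l^{-1/(2d-1)}$. Then $(r_lw_l^d)^{-s}=w_l$. Take independent random signs $\epsilon_{l,j}$, and define
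\[
f(u)=\sum_{l\geq1}l^{-2}\sum_{0\leq j\leq1/w_l}\epsilon_{l,j}\,f_{r_l,w_l}(u-jw_le_1).
\]
For fixed $l$, the translates have disjoint supports. So $f$ is bounded and compactly supported. Likewise, the sets $G_{r_l,w_l}+jw_le_1$ are disjoint subsets of $[-2,2]^n$, with total measure $\gtrsim1$.

Suppose $x\in G_{r_l,w_l}+jw_le_1$, and let $P$ be the polynomial given by Lemma \ref{example} for the point $x-jw_le_1$. The coefficient of $\epsilon_{l,j}$ in $\int f(x-t)e^{iP(t)}\Phi(t)\,dt$ has modulus $\gtrsim l^{-2}w_l$. Whatever the other signs are, the integral is at least this large for one of the two values of $\epsilon_{l,j}$. Thus, for a constant $c'>0$, the set $A_l$ of pairs $(\epsilon,x)$ with $x\in[-2,2]^n$ and
\[
\sup_{P\in\cP_n^0,\ \|P\|\geq r_l}\Big|\int f(x-t)e^{iP(t)}\Phi(t)\,dt\Big|\geq c'l^{-2}w_l
\]
has product measure $\gtrsim1$, uniformly in $l$.

The total measure is finite, so $\limsup_lA_l$ has positive measure. By Fubini's theorem, there is a choice of signs $\epsilon$ such that, for a set of $x$ of positive measure, $(\epsilon,x)\in A_l$ for infinitely many $l$. At these points \eqref{ae-esti} fails for every $\gamma>\frac1{2d-1}$, because $r_l^\gamma l^{-2}w_l\to\infty$. \qed

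\bigskip

\end{document}
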